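\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf\Large A Short Solution of Brezis' Problem 2.5\\
by Comparison with Translates\footnotetext{
2020 \emph{Mathematics Subject Classification}. Primary 35J60;
Secondary 35B40, 35Q56.
\endgraf \emph{Key words and phrases}. Ginzburg--Landau equation,
potential energy, translation, convexity, Pohozaev identity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994, Brezis, Merle, and Rivi\`ere asked whether a smooth solution
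$u:\R^2\to\mathbb{C}$ of
$$
-\Delta u=u(1-|u|^2)\quad\text{in }\R^2
$$
whose modulus tends to $1$ at infinity must satisfy
$$
\int_{\R^2}(1-|u|^2)^2\,dx<\infty.
$$
This question, Open Problem 2.5 in the list of Brezis, was recently answered
affirmatively by Chen, Wei, Yan, and Yang and by Lin, Yang, Yang, Yuan, and
Zhang, in both cases by means of the Kelvin inversion and a regularity theory
at the point at infinity. We give a short and elementary proof. One integration
by parts compares $u$ with its translates. Cutting a square into four then
shows that the energy grows at most logarithmically, and the Pohozaev identity
gives the conclusion. The only elliptic estimate quoted is the interior
gradient bound for the Poisson equation.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Entire solutions $u:\R^2\to\mathbb{C}$ of the Ginzburg--Landau equation
\begin{equation}\label{GL}
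-\Delta u=u(1-|u|^2)\quad\text{in }\R^2
\end{equation}
describe the cores of vortices in models of superfluidity and
superconductivity (see, for example, \cite{BBH,PR}). In their work on
quantization, Brezis, Merle, and Rivi\`ere \cite{BMR} showed that every smooth
solution with finite potential energy,
\begin{equation}\label{finite}
\int_{\R^2}(1-|u|^2)^2\,dx<\infty,
\end{equation}
satisfies
\begin{equation}\label{limit}
|u(x)|\to1\quad\text{as }|x|\to\infty.
\end{equation}
They left the reverse implication open \cite[Problem 2]{BMR}, and it reappears
in \cite[Open Problem 2.5]{Brezis}. It was proved in 2026, independently, by
Chen, Wei, Yan, and Yang \cite{CWYY} and by Lin, Yang, Yang, Yuan, and Zhang
\cite{LYYYZ}, and has since been used to classify the stable solutions
satisfying \eqref{limit}; see \cite{LZ}. The purpose of this article is to give
a simpler proof of their theorem.

\begin{theorem}\label{main}
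Every $u\in C^\infty(\R^2;\mathbb{C})$ satisfying \eqref{GL} and \eqref{limit}
satisfies \eqref{finite}.
\end{theorem}

The two earlier proofs share a common plan. They differentiate the equation to
obtain $L^2$ bounds for the derivatives of the amplitude and of the phase
gradient $p$, and then show that $p\in L^4$ near infinity. In \cite{CWYY}, the
second step uses a comparison field constructed by minimization, the Kelvin
inversion, the removal of a point singularity, and the De Giorgi--Nash--Moser
and Schauder estimates. In \cite{LYYYZ}, it uses the Kelvin inversion of the
differentiated system, the removal of a point singularity, a Morrey decay
estimate obtained by harmonic replacement, and the Poincar\'e and
Gagliardo--Nirenberg inequalities.

Our strategy needs none of these tools. By the Pohozaev identity, it is enough
to prove that the energy of $u$ in a disk of radius $R$ is $O(\log R)$. Near
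infinity the energy density is bounded by a multiple of $|U|^2$, where
$U=(\rho-1,p,\nabla\rho)$ and $\rho$ is the amplitude. It is also a uniformly
convex function of $U$ there. Since $u(\cdot+h)$ solves the same equation as
$u$, convexity and one integration by parts give
\begin{equation}\label{intro-key}
\int_{\R^2}|U(x+h)-U(x)|^2\,dx\le C\log|h|\quad\text{for all }|h|\ge2.
\end{equation}
Now let $N(R)$ be the $L^2$ norm of $U$ on the square $(-R,R)^2$. The square
$(-2R,2R)^2$ consists of four translates of this one, and on one of them the
norm of $U$ is at most $\frac12N(2R)$. Hence
$$
N(R)\le\tfrac12N(2R)+C\sqrt{\log R}.
$$
Assumption \eqref{limit} gives $N(R)=o(R)$, and iteration yields
$N(R)^2\le C\log R$.

Several ingredients come from earlier work. The splitting of the phase into a
vortex and a single-valued function, and the use of the divergence-free current
and of the Pohozaev identity, are as in \cite{BMR}. The passage from
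logarithmic energy growth to \eqref{finite} is standard; compare
\cite{Sandier,Ma}. Estimate \eqref{intro-key} is a finite-difference version of
the Caccioppoli inequality for translation Jacobi fields in \cite{CWYY} and
\cite[Lemma 4.3]{LYYYZ}, and convexity is used for an $L^2$ comparison of phase
fields in \cite{CWYY}. Testing with differences is Nirenberg's method of
translations \cite{Nirenberg}, and the dyadic iteration is in the spirit of
Campanato \cite{Campanato}. What is new here is the use of \emph{large}
translations in place of infinitesimal ones. The dependence on $h$ in
\eqref{intro-key} then supplies all the decay that is needed.

Section \ref{s2} reduces Theorem \ref{main} to the logarithmic energy bound,
Proposition \ref{growth}. Section \ref{s3} introduces the amplitude and the
phase, Section \ref{s4} proves \eqref{intro-key}, and Section \ref{s5} deduces
Proposition \ref{growth}.

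Finally, we fix some notation. For $R>0$, let
$$
B_R:=\{x\in\R^2:|x|<R\},\qquad
\Omega_R:=\{x\in\R^2:|x|>R\},\qquad
Q_R:=(-R,R)^2.
$$
The \emph{energy density} of $u$ and the \emph{difference} of a function $f$
with step $h\in\R^2$ are
$$
e(u):=\tfrac12|\nabla u|^2+\tfrac14(1-|u|^2)^2
\qquad\text{and}\qquad
\delta_hf:=f(\cdot+h)-f.
$$
We write $\mathbf 1_K$ for the indicator function of a set $K$. The letter $C$
stands for positive constants which may depend on $u$, but never on the point
$x$, the step $h$, or the variable radii $r$, $R$, and $L$.

\section{Proof of Theorem \ref{main}}\label{s2}

The theorem follows from two propositions. The first is a well-known
consequence of the Pohozaev identity.

\begin{proposition}\label{pohozaev}
Let $u\in C^\infty(\R^2;\mathbb{C})$ satisfy \eqref{GL}. Then, for $0<r<R$,
$$
\log\frac Rr\int_{B_r}(1-|u|^2)^2\,dx\le2\int_{B_R}e(u)\,dx.
$$
\end{proposition}

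\begin{proof}
By \eqref{GL}, we have
$\re[(x\cdot\nabla\overline u)\Delta u]=\frac14\,x\cdot\nabla(1-|u|^2)^2$.
Hence the vector field $Y:=\re[(x\cdot\nabla\overline u)\nabla u]$ satisfies
$\Div Y=|\nabla u|^2+x\cdot\nabla e(u)$, and so
$$
\Div\big(e(u)x-Y\big)=2e(u)-|\nabla u|^2=\tfrac12(1-|u|^2)^2.
$$
Since $Y\cdot x=|x\cdot\nabla u|^2\ge0$, the divergence theorem gives, for
$s\in(r,R)$,
$$
\int_{B_r}(1-|u|^2)^2\,dx\le\int_{B_s}(1-|u|^2)^2\,dx
\le2s\int_{\partial B_s}e(u)\,d\mathcal H^1.
$$
Divide by $s$ and integrate over $(r,R)$.
\end{proof}

The second proposition is the heart of the matter. Its proof is completed in
Section \ref{s5}.

\begin{proposition}\label{growth}
Let $u\in C^\infty(\R^2;\mathbb{C})$ satisfy \eqref{GL} and \eqref{limit}.
Then, for all $R\ge2$,
$$
\int_{B_R}e(u)\,dx\le C\log R.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $r\ge2$, apply Propositions \ref{pohozaev} and \ref{growth} with $R=r^2$
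and divide by $\log r$. This gives $\int_{B_r}(1-|u|^2)^2\,dx\le C$. Letting
$r\to\infty$, we obtain \eqref{finite}.
\end{proof}

\section{Asymptotic properties of the amplitude and the phase}\label{s3}

From now on, $u\in C^\infty(\R^2;\mathbb{C})$ satisfies \eqref{GL} and
\eqref{limit}. We use the interior gradient estimate for the Poisson equation
\cite[Theorem 3.9]{GT}: there is an absolute constant $C_0$ such that, for all
$f\in C^2(\R^2;\mathbb{C})$, $x\in\R^2$, and $t>0$,
\begin{equation}\label{poisson}
|\nabla f(x)|\le C_0\Big(\frac1t\sup_{x+B_t}|f|+t\sup_{x+B_t}|\Delta f|\Big).
\end{equation}
It gives a direct proof of the next lemma, which is obtained by compactness in
\cite[Lemma 3.1]{LYYYZ}.

\begin{lemma}\label{gradient}
We have $|\nabla u(x)|\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{limit} and \eqref{GL}, $u$ is bounded and $\Delta u\to0$ at infinity.
Thus \eqref{poisson} gives
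$\limsup_{|x|\to\infty}|\nabla u(x)|\le C_0t^{-1}\sup_{\R^2}|u|$ for every
$t>0$. Let $t\to\infty$.
\end{proof}

The \emph{current} $j:=\im(\overline u\,\nabla u)$ is smooth on the whole
plane and, by \eqref{GL},
\begin{equation}\label{divj}
\Div j=\im(\overline u\,\Delta u)=0\quad\text{in }\R^2.
\end{equation}
For $(a,b)\in\R\times\R^2$, define
$$
W(a,b):=\tfrac12a^2|b|^2+\tfrac14(1-a^2)^2,
\quad\text{so that}\quad
\nabla W(a,b)=\big(a|b|^2-a(1-a^2),\ a^2b\big).
$$
We now write \eqref{GL} in polar form near infinity. To avoid boundary terms,
we extend the amplitude and the phase gradient to the whole plane.

\begin{lemma}\label{polar}
There exist $R_1>0$, functions $\rho,\psi\in C^\infty(\R^2;\R)$, and a field
$v\in C^\infty(\R^2;\R^2)$ with
\begin{equation}\label{vortex}
|v(x)|\le\frac C{1+|x|}\quad\text{and}\quad
|\nabla v(x)|\le\frac C{(1+|x|)^2}\quad\text{for all }x\in\R^2,
\end{equation}
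such that $p:=v+\nabla\psi$ and $U:=(\rho-1,p,\nabla\rho)$ satisfy
\begin{equation}\label{system}
(\Delta\rho,j)=(\nabla W)(\rho,p)\quad\text{in }\Omega_{R_1}
\end{equation}
and
\begin{equation}\label{U}
U(x)\to0\ \text{ as }|x|\to\infty,\qquad
e(u)\le C|U|^2\ \text{ in }\Omega_{R_1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $R_0>0$ such that $|u|\ge\frac12$ in $\Omega_{R_0}$. Let
$d\in\mathbb Z$ be the winding number of $u$ on large circles, and let $\theta$
be the polar angle. The map $e^{-id\theta}u/|u|$ has winding number zero, so it
equals $e^{i\psi_0}$ for some $\psi_0\in C^\infty(\Omega_{R_0};\R)$. Put
$R_1:=3R_0$, take $\eta\in C^\infty(\R^2;\R)$ with $\eta=0$ in $B_{2R_0}$ and
$\eta=1$ in $\Omega_{R_1}$, and define
$$
\rho:=1+\eta\,(|u|-1),\qquad \psi:=\eta\,\psi_0,\qquad
v:=\eta\,\frac{d}{|x|^2}\,(-x_2,x_1),
$$
where the products with $\eta$ are understood to vanish in $B_{2R_0}$. Then
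\eqref{vortex} is clear.

In $\Omega_{R_1}$ we have $u=\rho\sigma$, where $\sigma:=e^{i(d\theta+\psi)}$
satisfies $\nabla\sigma=i\sigma p$. Therefore, in $\Omega_{R_1}$,
$$
\nabla u=\sigma(\nabla\rho+i\rho p),\qquad j=\rho^2p,\qquad
\re(\overline\sigma\,\Delta u)=\Delta\rho-\rho|p|^2.
$$
The last two identities and \eqref{GL} give \eqref{system}. The first one gives
$$
e(u)=\tfrac12|\nabla\rho|^2+\tfrac12\rho^2|p|^2+\tfrac14(1+\rho)^2(\rho-1)^2.
$$
As $\frac12\le\rho\le C$ in $\Omega_{R_1}$, it follows that
$\frac18|U|^2\le e(u)\le C|U|^2$ there. Finally, $e(u)\to0$ at infinity by
\eqref{limit} and Lemma \ref{gradient}, which proves \eqref{U}.
\end{proof}

\section{Comparison with translates}\label{s4}

We keep the notation of Lemma \ref{polar}. The logarithm in \eqref{intro-key}
comes from the explicit field $v$.

\begin{lemma}\label{dv}
If $|h|\ge2$, then $\int_{\R^2}|\delta_hv|^2\,dx\le C\log|h|$.
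\end{lemma}

\begin{proof}
By \eqref{vortex}, we have $|\delta_hv(x)|\le C|h|/|x|^2$ for $|x|\ge2|h|$.
Using \eqref{vortex} again, we get
\[
\int_{\R^2}|\delta_hv|^2\,dx
\le4\int_{B_{3|h|}}|v|^2\,dx+C\int_{\Omega_{2|h|}}\frac{|h|^2}{|x|^4}\,dx
\le C\log|h|.\qedhere
\]
\end{proof}

Convexity transfers this bound from $v$ to $U$.

\begin{proposition}\label{translate}
If $|h|\ge2$, then $\int_{\R^2}|\delta_hU|^2\,dx\le C\log|h|$.
\end{proposition}

\begin{proof}
The Hessian of $W$ at $(1,0)$ is $\operatorname{diag}(2,1,1)$. Hence its
eigenvalues lie in $[\frac12,3]$ throughout some open ball
$\mathcal N\subset\R\times\R^2$ centered at $(1,0)$. By \eqref{U}, we can fix
$R_2>R_1$ such that $(\rho(x),p(x))\in\mathcal N$ whenever $|x|\ge R_2$.

Given $h$, write $\delta:=\delta_h$ and $K:=B_{R_2}\cup(B_{R_2}-h)$. The area
of $K$ is at most $2\pi R_2^2$, whatever $h$ is. If $x\notin K$, then
\eqref{system} holds at both $x$ and $x+h$, and the values of $(\rho,p)$ at
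these two points lie in $\mathcal N$. Integrating the Hessian of $W$ along the
segment that joins these values, we obtain
\begin{equation}\label{monotone}
\delta\rho\,\delta(\Delta\rho)+\delta p\cdot\delta j
\ge\tfrac12\big(|\delta\rho|^2+|\delta p|^2\big)
\quad\text{and}\quad
|\delta j|\le3|\delta U|\qquad\text{in }\R^2\setminus K.
\end{equation}

Consider the smooth vector field
$$
X:=\delta\rho\,\delta(\nabla\rho)+\delta\psi\,\delta j.
$$
Since $\Div\delta j=0$ by \eqref{divj} and
$\nabla\delta\psi=\delta p-\delta v$, we have
\begin{equation}\label{divX}
\Div X=|\delta(\nabla\rho)|^2+\delta\rho\,\delta(\Delta\rho)
+\delta p\cdot\delta j-\delta v\cdot\delta j\qquad\text{in }\R^2.
\end{equation}
Outside $K$, it follows from \eqref{monotone} that
$$
\Div X\ge\tfrac12|\delta U|^2-3|\delta v|\,|\delta U|
\ge\tfrac14|\delta U|^2-9|\delta v|^2.
$$
Moreover, $U$, $v$, $j$, and $\Delta\rho$ are bounded on $\R^2$ by
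\eqref{vortex}--\eqref{U}. Thus $|\delta U|$ and the right-hand side of
\eqref{divX} are bounded on $K$, uniformly in $h$. Altogether,
\begin{equation}\label{pointwise}
|\delta U|^2\le4\Div X+36|\delta v|^2+C\mathbf 1_K\qquad\text{in }\R^2.
\end{equation}

Fix $\chi\in C_{\rm c}^\infty(\R^2;[0,1])$ with $\chi=1$ in $B_1$, and let
$\chi_L:=\chi(\cdot/L)$ for $L>R_2+|h|$. Then $\nabla\chi_L=0$ in
$B_L\supset K$. Outside $K$ we have $|X|\le3g|\delta U|$ by \eqref{monotone},
where $g:=|\delta\rho|+|\delta\psi|$. Integration by parts and Young's
inequality therefore give
$$
4\int_{\R^2}\chi_L^2\Div X\,dx
=-8\int_{\R^2}\chi_L\nabla\chi_L\cdot X\,dx
\le\frac12\int_{\R^2}\chi_L^2|\delta U|^2\,dx
+C\int_{\R^2}g^2|\nabla\chi_L|^2\,dx.
$$
Multiply \eqref{pointwise} by $\chi_L^2$, integrate, and use this estimate and
Lemma \ref{dv}. Since $\int_{\R^2}|\nabla\chi_L|^2\,dx$ does not depend on $L$,
we arrive at
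\begin{equation}\label{last}
\int_{B_L}|\delta U|^2\,dx\le\int_{\R^2}\chi_L^2|\delta U|^2\,dx
\le C\log|h|+C\sup_{\Omega_L}g^2.
\end{equation}
Both $\nabla\rho$ and $\nabla\psi=p-v$ tend to $0$ at infinity, by \eqref{U}
and \eqref{vortex}. Hence, for fixed $h$,
$$
\sup_{\Omega_L}g\le|h|\sup_{\Omega_{L-|h|}}\big(|\nabla\rho|+|\nabla\psi|\big)
\to0\quad\text{as }L\to\infty.
$$
Letting $L\to\infty$ in \eqref{last} proves the proposition.
\end{proof}

\section{Proof of Proposition \ref{growth}}\label{s5}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $N(R):=\|U\|_{L^2(Q_R)}$. Since $U$ is continuous and tends to $0$ at
infinity,
\begin{equation}\label{small}
N(R)/R\to0\quad\text{as }R\to\infty.
\end{equation}
Let $R\ge2$. The four squares $Q_R+h$ with $h=(\pm R,\pm R)$ are disjoint
subsets of $Q_{2R}$. For at least one such $h$, we thus have
$\int_{Q_R+h}|U|^2\,dx\le\frac14N(2R)^2$. As $2\le|h|\le R^2$, the triangle
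inequality and Proposition \ref{translate} yield
$$
N(R)\le\|U\|_{L^2(Q_R+h)}+\|\delta_hU\|_{L^2(\R^2)}
\le\tfrac12N(2R)+C\sqrt{\log R}.
$$
Apply this inequality at $R,2R,\ldots,2^{n-1}R$. Since
$\log(2^kR)\le(k+1)\log R$, we get
$$
N(R)\le2^{-n}N(2^nR)+C\sqrt{\log R}\,\sum_{k=0}^\infty2^{-k}\sqrt{k+1}.
$$
By \eqref{small}, the first term on the right tends to $0$ as $n\to\infty$.
Hence $N(R)^2\le C\log R$. Finally, \eqref{U} and the inclusion
$B_R\subset Q_R$ give
$$
\int_{B_R}e(u)\,dx\le\int_{B_{R_1}}e(u)\,dx+CN(R)^2\le C\log R.
$$
This proves Proposition \ref{growth}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein,
\emph{Ginzburg--Landau Vortices}, Birkh\"auser, Boston, 1994.

\bibitem{Brezis} H. Brezis, Some of my favorite open problems,
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 34 (2023), 307--335.

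\bibitem{BMR} H. Brezis, F. Merle and T. Rivi\`ere, Quantization effects for
$-\Delta u=u(1-|u|^2)$ in $\R^2$, Arch. Rational Mech. Anal. 126 (1994),
35--58.

\bibitem{Campanato} S. Campanato, Propriet\`a di h\"olderianit\`a di alcune
classi di funzioni, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175--188.

\bibitem{CWYY} H.-G. Chen, J. Wei, H. Yan and W. Yang, Finite potential energy
for entire solutions of the planar Ginzburg--Landau equation,
arXiv:2607.17490 (2026).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Classics in Mathematics, Springer,
Berlin, 2001.

\bibitem{LYYYZ} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, A solution of
Problem 2.5 by Brezis on the planar Ginzburg--Landau equation,
arXiv:2609.19020 (2026).

\bibitem{LZ} Y. Liu and L. Zhao, Stable solutions of the Ginzburg--Landau
equation, arXiv:2612.09577 (2026).

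\bibitem{Ma} L. Ma, Quantization effects for a variant of the Ginzburg--Landau
type system, Electron. J. Differential Equations 2008 (2008), No. 135, 1--6.

\bibitem{Nirenberg} L. Nirenberg, Remarks on strongly elliptic partial
differential equations, Comm. Pure Appl. Math. 8 (1955), 649--675.

\bibitem{PR} F. Pacard and T. Rivi\`ere, \emph{Linear and Nonlinear Aspects of
Vortices. The Ginzburg--Landau Model}, Birkh\"auser, Boston, 2000.

\bibitem{Sandier} E. Sandier, Locally minimising solutions of
$-\Delta u=u(1-|u|^2)$ in $\R^2$, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998),
349--358.

\end{thebibliography}

\end{document}
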